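\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\swapnumbers
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cP}{\mathcal P}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\spe}{sp}

\begin{document}

\title[A short proof of quantum positivity for unpunctured orbifolds]
{A short proof of positivity for quantum cluster algebras from unpunctured orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Huang's quantum Laurent expansion formula, and hence of positivity, for quantum cluster algebras from unpunctured orbifolds with orbifold points of weight $2$. The coefficients and the quantization are arbitrary. The proof rests on a general criterion that recognizes a quantum cluster variable from its expansion in a single seed.
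\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A cluster variable is a Laurent polynomial in the variables of any cluster, and its coefficients are non-negative \cite{FZ1,LS,GHKK}. Berenstein and Zelevinsky \cite{BZ} extended the Laurent property to quantum cluster algebras. The quantum positivity conjecture asks that the coefficients then lie in $\mathbb N[q^{\pm1/2}]$. Davison \cite{D} proved it for skew-symmetric exchange matrices.

\medskip

Triangulated orbifolds \cite{FST} give exchange matrices that are only skew-symmetrizable. For unpunctured orbifolds with orbifold points of weight $2$, Huang \cite{H2} obtained positivity from an explicit formula, which attaches a power of $q$ to each perfect matching of the snake graph of \cite{MS,MSW}. His proof shows that the formula is invariant under flips, by comparing the matchings before and after a flip in a long list of local configurations. The same strategy is used for surfaces in \cite{H1,XY} and for punctured orbifolds in \cite{H3}. Berenstein, Huang and Retakh \cite{BHR} found a second route to positivity. They build on the noncommutative surfaces of \cite{BR}, prove a noncommutative Laurent phenomenon, and construct a homomorphism onto the quantum cluster algebra.

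\medskip

Here we prove Huang's formula with neither a comparison of two snake graphs nor an auxiliary algebra. We show in Proposition \ref{criterion} that a quantum Laurent polynomial is a quantum cluster variable, up to a frozen monomial factor, as soon as
\begin{enumerate}[(i)]
\item its coefficients are non-negative,
\item it specializes to a coefficient-free commutative cluster variable, and
\item it remains Laurent after each single mutation.
\end{enumerate}
For the sum over perfect matchings, (i) is evident and (ii) is the Ptolemy relation. Condition (iii) holds because a walk from $0$ to $-r$ must step down across each intermediate level. The frozen variables and the powers of $q$ never have to be followed along a sequence of flips. We quote only the correspondence between arcs and cluster variables, the Ptolemy relations of a polygon, and two general facts from \cite{BZ} (Theorem \ref{BZ}). No expansion formula or positivity theorem is assumed.

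\medskip

Several ingredients have earlier sources. The valuation map, its construction from commuting twists, and the idea of collecting $2^r$ matchings into one monomial of an adjacent seed are due to Huang \cite{H1,H2}. Our description of matchings is the known one by complete $T$-paths \cite{MS} and by order ideals of a fence. Lemma \ref{degree} is a quantum form of the mutation rule for tropical points \cite{FG,GHKK}. The closest precursors of the criterion are the characterization of cluster variables by Newton polytopes in rank three by Lee, Li and Schiffler \cite{LLS}, and Qin's results on supports of bipointed elements \cite{Q}; see also \cite{C}. Tang \cite{T} combines tropical weights with the specialization of positive elements in his work on rank three.

\medskip

Sections \ref{pre} and \ref{pre2} fix the notation. The coefficient-free expansion is derived in Section \ref{cle}, and the main results are stated in Section \ref{qle}. Section \ref{crit} contains the criterion, and Section \ref{main} applies it.

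\section{Preliminaries on orbifolds and snake graphs}\label{pre}

\subsection{Triangulations and the universal cover}

Let $\cO$ be a connected oriented orbifold in the sense of \cite{FST,H2}, with all marked points on the boundary and all orbifold points of weight $2$. An arc is \emph{pending} if it ends at an orbifold point, and \emph{ordinary} otherwise. Put $w(\tau)=2$ in the first case and $w(\tau)=1$ in the second. Let $T$ be a triangulation with non-boundary arcs $\tau_1,\dots,\tau_n$. Its matrix $B^T=(b_{kl})$ is a sum over triangles. A triangle with sides $\tau_k,\tau_l$ contributes $w(\tau_l)$ to $b_{kl}$ if $\tau_l$ follows $\tau_k$ in the clockwise order, and $-w(\tau_l)$ if $\tau_k$ follows $\tau_l$. Flips of triangulations correspond to matrix mutations \cite{FST}. Write $\bar b_k\in\Z^n$ for the $k$-th column of $B^T$.

Regard the orbifold points as cone points of order two, and let $\wt\cO$ be the universal orbifold cover. Two lifts of a pending arc meet at each preimage of its orbifold point, and from now on we call their union a single lift. Thus every lift of an arc joins two marked points of $\wt\cO$. The lifts of the arcs of $T$ and of the boundary segments are the \emph{edges} of a triangulation $\wt T$, whose dual graph is a tree. Give the label $k$ to the lifts of $\tau_k$ and the label $0$ to boundary edges. We write $e_1,e_2,\dots$ for standard basis vectors, and put $e_0=0$ and $x_0=1$.

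\begin{Lemma}\label{local}
Let $\delta$ be an edge with label $k\geq1$. Let $a_1,a_2,a_3,a_4$ be the labels of the sides of the quadrilateral around $\delta$ in cyclic order, where $a_1,a_3$ belong to the sides that follow $\delta$ in their triangles.
\begin{enumerate}[$(1)$]
\item No triangle of $\wt T$ has two sides labeled $k$.
\item $\bar b_k=e_{a_2}+e_{a_4}-e_{a_1}-e_{a_3}$, and no cancellation occurs in this sum.
\item If $n\geq2$, then $\bar b_k\neq0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) holds because, without punctures, there are no self-folded triangles.

The formula in (2) is the definition of $B^T$. When $\tau_k$ is pending, both triangles at $\delta$ cover the same triangle of $T$, which accounts for the factor $w(\tau_k)=2$. The flip of $\tau_k$ lifts to the flips of all edges labeled $k$. Two adjacent sides of the quadrilateral lie in a common triangle before or after this flip, so by (1) they do not have the same non-zero label.

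If $\bar b_k=0$, then all four sides are boundary edges by (2). So $\wt\cO$ is a quadrilateral and $n=1$.
\end{proof}

\subsection{Snake graphs and perfect matchings}

Let $\gamma\notin T$ be an oriented arc, and let $\wt\gamma$ be a lift that crosses $\wt T$ minimally. It passes through triangles $\Delta_0,\dots,\Delta_\ell$ and crosses edges $\delta_1,\dots,\delta_\ell$ with labels $i_1,\dots,i_\ell$. Let $V_j$ be the set of the two endpoints of $\delta_j$. Let $V_0$ consist of the starting point of $\wt\gamma$, and $V_{\ell+1}$ of its endpoint.

The vertex set of the \emph{snake graph} $G_{T,\gamma}$ is the disjoint union of $V_0,\dots,V_{\ell+1}$. Vertices $u\in V_j$ and $u'\in V_{j+1}$ are joined whenever they are distinct points of $\wt\cO$. They are then the ends of a side of $\Delta_j$, and the edge receives the label of that side. The \emph{tile} $G_j$ is the $4$-cycle formed by $V_j$ and the vertices of $V_{j-1}$ and $V_{j+1}$ that do not lie on $\delta_j$. It is a copy of the quadrilateral around $\delta_j$, and we call $i_j$ its label.

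The tiles $G_j$ and $G_{j+1}$ share the edge given by the third side of $\Delta_j$, so this is the graph glued from tiles in \cite[Section 2.3]{H2}. (There one records the crossings of $\gamma$, or of the loop around $\gamma$ if $\gamma$ is pending. They correspond to the crossings of $\wt\gamma$, since a simple curve does not wind around an orbifold point.) For $\gamma\in T$ the snake graph is a single edge, with the label of $\gamma$.

Let $\cP(G_{T,\gamma})$ be the set of perfect matchings. A matching $P$ \emph{can twist} on $G_j$ if it contains two edges of $G_j$. Replacing them by the other two gives the \emph{twist} $\mu_jP$.

Starting from $V_0$, we see that each $V_j$ with $1\leq j\leq\ell$ has one vertex matched backward and one matched forward. So $P$ consists of one edge $P_j$ between $V_j$ and $V_{j+1}$ for each $j\in[0,\ell]$. Call an endpoint of $\delta_j$ \emph{low} if it lies on the side of $\Delta_{j-1}$ that follows $\delta_j$. The low endpoints are all on the same side of $\wt\gamma$. Put
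$$I(P)=\{j\in[1,\ell]\mid \text{the low vertex of $V_j$ is matched forward}\}.$$

\begin{Lemma}\label{match}
\begin{enumerate}[$(1)$]
\item The map $P\mapsto I(P)$ is a bijection onto the order ideals of a partial order on $[1,\ell]$ in which consecutive integers are comparable.
\item $P$ can twist on $G_j$ if and only if adding or removing $j$ turns $I(P)$ into another ideal, which is then $I(\mu_jP)$. If $j\notin I(P)$, the twist replaces the edges labeled $a_1,a_3$ by those labeled $a_2,a_4$, in the notation of Lemma \ref{local} for $\delta_j$.
\item If $P$ cannot twist on $G_j$, then $P_{j-1}$ or $P_j$ has label $i_j$.
\end{enumerate}
\end{Lemma}

\begin{proof}
A subset $I$ selects a forward and a backward vertex in each of $V_1,\dots,V_\ell$. It comes from a matching unless, for some $j$, the forward vertex of $V_j$ and the backward vertex of $V_{j+1}$ are both the point $\delta_j\cap\delta_{j+1}$. This forbids ``$j\in I$, $j+1\notin I$'' if that point is low, and ``$j\notin I$, $j+1\in I$'' otherwise. This proves (1).

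Both choices at $V_j$ are allowed exactly when neither the forward vertex of $V_{j-1}$ nor the backward vertex of $V_{j+1}$ lies on $\delta_j$, that is, when $P_{j-1}$ and $P_j$ belong to $G_j$. If also $j\notin I(P)$, then $P_{j-1}$ is the side that follows $\delta_j$ in $\Delta_{j-1}$, and $P_j$ is opposite to it. This proves (2). If one of those two vertices does lie on $\delta_j$, then $P_{j-1}$ or $P_j$ joins the two ends of $\delta_j$. This proves (3).
\end{proof}

The \emph{minimal} and \emph{maximal} matchings $P_-$ and $P_+$ correspond to $\emptyset$ and $[1,\ell]$. Any $P$ is reached from $P_-$ by twisting once on each $G_j$ with $j\in I(P)$. Hence $I(P)$ indexes the tiles enclosed by the symmetric difference of $P$ and $P_-$.

Let $p_j$ be the label of $P_j$. The \emph{word} of $P$ is the sequence of vectors
$$W(P)=(e_{p_0},\,-e_{i_1},\,e_{p_1},\,-e_{i_2},\,\dots,\,-e_{i_\ell},\,e_{p_\ell})$$
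in $\Z^n$, and $\bar a(P)$ denotes the sum of its letters. By Lemmas \ref{local} and \ref{match},
\begin{equation}\label{twistword}
\parbox{0.8\textwidth}{a twist that adds $j$ to $I(P)$ changes only the two letters next to the letter $-e_{i_j}$, and adds $\bar b_{i_j}$ to their sum.}
\end{equation}

\section{Preliminaries on quantum cluster algebras}\label{pre2}

\subsection{Quantum cluster algebras}

A quantum seed $t$ has an $m\times n$ integer matrix $\wt B=(b_{ik})$ with columns $b_1,\dots,b_n$, and a skew-symmetric integer form $\Lambda$ on $\Z^m$. They satisfy
\begin{equation}\label{compat}
\Lambda(b_k,a)=d_ka_k\qquad(k\in[1,n],\ a\in\Z^m)
\end{equation}
for some positive integers $d_k$. It follows that $\wt B$ has rank $n$, and that $d_kb_{kl}=-d_lb_{lk}$ for $k,l\leq n$. The top $n\times n$ block of $\wt B$ is the \emph{exchange matrix}.

The quantum torus $\cT(t)$ has a $\Z[q^{\pm1/2}]$-basis $X^a=X(t)^a$, $a\in\Z^m$, with $X^aX^{a'}=q^{\Lambda(a,a')/2}X^{a+a'}$. It is a domain. We call the elements $q^{c/2}X^a$ with $c\in\Z$ its \emph{terms}; they form a $\Z$-basis. The variables $X_i=X^{e_i}$ with $i>n$ are \emph{frozen}. The mutation $\mu_k$ replaces $X_k$ by
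$$X_k'=X^{-e_k+(b_k)_+}+X^{-e_k+(b_k)_-},$$
where $(b_k)_\pm$ has entries $\max(\pm b_{ik},0)$. It also mutates $\wt B$ and $\Lambda$ as in \cite{BZ}, and in particular replaces $b_k$ by $-b_k$. The quantum cluster algebra $\mathcal A_q$ is generated by the variables of all seeds obtained by iterated mutation.

\begin{Theorem}[{\cite[Theorem 5.1, Corollary 5.2 and Section 6]{BZ}}]\label{BZ}
\leavevmode
\begin{enumerate}[$(1)$]
\item The ring $\cT(t)\cap\cT(\mu_1t)\cap\dots\cap\cT(\mu_nt)$ does not depend on the seed $t$ of $\mathcal A_q$. In particular, it contains every quantum cluster variable and lies in the torus of every seed.
\item The coefficients of a quantum cluster variable in the basis $X(t)^a$ are invariant under $q^{1/2}\mapsto q^{-1/2}$.
\end{enumerate}
\end{Theorem}

Let $\spe:\cT(t)\to\Z[x_1^{\pm1},\dots,x_n^{\pm1}]$ be the ring homomorphism that sends $X_k$ to $x_k$ for $k\leq n$, and sends $q^{1/2}$ and the frozen variables to $1$. It takes the quantum exchange relations of all seeds to the coefficient-free commutative ones.

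\subsection{Quantum cluster algebras from unpunctured orbifolds}

Suppose that $B^T$ is the exchange matrix of a seed of $\mathcal A_q$. No further condition is placed on $\wt B$ or $\Lambda$. By \cite{FST} and \cite[Theorem 6.1]{BZ}, seeds correspond to triangulations, mutations to flips, and quantum cluster variables $X_\gamma$ to non-boundary arcs $\gamma$. Unless stated otherwise, we work in the seed of $T$.

\begin{Definition}\label{monomial}
For $P\in\cP(G_{T,\gamma})$, let $X^T(P)=X^{a(P)}$. Here the first $n$ coordinates of $a(P)$ form $\bar a(P)$, and for $i>n$,
$$a(P)_i=\sum_{j\in I(P)}b_{i,i_j}-\min_{Q\in\cP(G_{T,\gamma})}\sum_{j\in I(Q)}b_{i,i_j}.$$
\end{Definition}

This is the monomial of \cite{H2}: weight times height, divided by the crossing monomial and by the tropical sum of all heights. By \eqref{twistword},
\begin{equation}\label{exponent}
a(P)=a(P_-)+\sum_{j\in I(P)}b_{i_j}.
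\end{equation}

\begin{Definition}\label{omega}
Suppose that $P$ can twist on $G_j$, and let $k=i_j$. Let $L$ and $R$ be the $k$-th coordinates of the sums of the letters of $W(P)$ to the left and to the right of the letter $-e_{i_j}$. Put
$$\omega_j(P)=d_k(R-L).$$
\end{Definition}

No edge of $G_j$ is labeled $k$, so $\omega_j(\mu_jP)=\omega_j(P)$. In the notation of \cite[Definition 3.4]{H2} we have $R=n^+-m^+$ and $L=n^--m^-$. Thus Huang's $\Omega$ equals $\omega_j(P)$ if $j\in I(P)$, and $-\omega_j(P)$ otherwise.

\section{Commutative Laurent expansions}\label{cle}

We need the commutative formula only without coefficients.

\begin{Proposition}\label{comm}
For every arc $\gamma$ we have $\spe(X_\gamma)=\sum_{P\in\cP(G_{T,\gamma})}x^{\bar a(P)}$.
\end{Proposition}

\begin{proof}
We may assume that $\gamma\notin T$ and that $x_1,\dots,x_n$ are positive real numbers. Give each edge labeled $k$ the value $x_k$. Positive values on the edges of a triangulated polygon extend uniquely to a positive function $\lambda$ on pairs of distinct vertices that satisfies the Ptolemy relation in every quadrilateral. (Its values are $2\times2$ minors; see \cite[Section 12.2]{FZ2}.) Since $\wt\cO$ is an increasing union of polygons triangulated by $\wt T$, we obtain such a function on $\wt\cO$.

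By Lemma \ref{local}(2), the coefficient-free exchange relation of any flip is the Ptolemy relation of its lifts. By induction on the number of flips, $\lambda$ takes the value $\spe(X_\beta)$ on every lift of an arc $\beta$.

Let $z$ be the endpoint of $\wt\gamma$. For $0\leq j<\ell$ and $u\in V_j$ we have
$$\lambda(u,z)=\sum_{u'\in V_{j+1},\ u'\neq u}\lambda(u,u')\,x_{i_{j+1}}^{-1}\,\lambda(u'',z),\qquad\text{where }V_{j+1}=\{u',u''\}.$$
This is trivial if $u$ lies on $\delta_{j+1}$. Otherwise it is the Ptolemy relation for the diagonals $uz$ and $\delta_{j+1}$. Iterate it from the starting point of $\wt\gamma$. The successive choices of $u'$ are the backward vertices of a perfect matching $P$, and their contribution is $x^{\bar a(P)}$.
\end{proof}

\section{Quantum Laurent expansions and positivity}\label{qle}

The next two theorems comprise \cite[Theorems 5.1--5.3]{H2}.

\begin{Theorem}\label{mainthm}
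Let $\mathcal A_q$ come from an unpunctured orbifold with orbifold points of weight $2$, with arbitrary coefficients and quantization. Let $T$ be a triangulation and $\gamma$ an oriented arc.
\begin{enumerate}[$(1)$]
\item There is a unique map $v:\cP(G_{T,\gamma})\to\Z$ such that $v(P_-)=v(P_+)=0$ and
\begin{equation}\label{val}
v(\mu_jP)-v(P)=\omega_j(P)\quad\text{whenever $P$ can twist on $G_j$ and $j\notin I(P)$}.
\end{equation}
\item $X_\gamma=\sum_{P\in\cP(G_{T,\gamma})}q^{v(P)/2}X^T(P)$.
\end{enumerate}
In particular, every quantum cluster variable of $\mathcal A_q$ has coefficients in $\mathbb N[q^{\pm1/2}]$ with respect to every seed.
\end{Theorem}

In \cite{H2} the formula is deduced from the existence of a partition bijection. For us the implication goes the other way.

\begin{Theorem}\label{partition}
Let $T'$ be a flip of $T$, and let $v'$ be the map of Theorem \ref{mainthm} for $T'$. There is a bijection $\pi$ from a partition of $\cP(G_{T,\gamma})$ to a partition of $\cP(G_{T',\gamma})$ such that every block $S$ satisfies $|S|=1$ or $|\pi(S)|=1$, and
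$$\sum_{P\in S}q^{v(P)/2}X^T(P)=\sum_{P'\in\pi(S)}q^{v'(P')/2}X^{T'}(P').$$
\end{Theorem}

\begin{Example}
Let $\cO$ be a disc with three marked points and one orbifold point, so that $\wt\cO$ is a hexagon $u_1\cdots u_6$. Let $\tau_1$ lift to $u_1u_3$ and $u_4u_6$, and let $\tau_2$ lift to $u_1u_4$. Orient $\cO$ so that $b_{21}=1$ and $b_{12}=-2$, and take $\wt\gamma=u_2u_5$. The ideals are $\emptyset$, $\{2\}$, $\{1,2\}$, $\{2,3\}$, $\{1,2,3\}$, and $v$ takes the values $0,0,-d_1,d_1,0$ on them. With $g=a(P_-)$,
$$X_\gamma=X^g+X^{g+b_2}+(q^{-d_1/2}+q^{d_1/2})X^{g+b_1+b_2}+X^{g+2b_1+b_2}.$$
\end{Example}

\section{A criterion for quantum cluster variables}\label{crit}

In this section $\mathcal A_q$ is any quantum cluster algebra. For $\xi\in\Z^m$ and $0\neq Z\in\cT(t)$, let $\deg^t_\xi Z$ be the maximum of $\xi\cdot a$ over the exponents $a$ that occur in $Z$. This degree is additive on products, because $\cT(t)$ is a domain graded by $\xi\cdot a$.

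\begin{Lemma}\label{degree}
Let $t'=\mu_kt$. Define a bijection $\xi\mapsto\xi'$ of $\Z^m$ by $\xi'_i=\xi_i$ for $i\neq k$ and
$$\xi'_k=-\xi_k+\max\big(\xi\cdot(b_k)_+,\ \xi\cdot(b_k)_-\big).$$
Then $\deg^t_\xi Z=\deg^{t'}_{\xi'}Z$ for every non-zero $Z\in\cT(t)\cap\cT(t')$.
\end{Lemma}

\begin{proof}
We have $\deg^t_\xi X_k'=\xi'_k$, so $\deg^t_\xi X(t')^a=\xi'\cdot a$ whenever $a_k\geq0$. For large $N$, the expansion of $Z(X'_k)^N$ in $\cT(t')$ involves only such monomials. Hence
$$\deg^t_\xi Z+N\xi'_k\leq\deg^{t'}_{\xi'}Z+N\xi'_k.$$
The opposite inequality follows by exchanging $t$ and $t'$.
\end{proof}

\begin{Proposition}\label{criterion}
Assume that no exchange matrix of $\mathcal A_q$ has a zero column. Let $Y$ be a non-frozen quantum cluster variable, and let $Z\in\cT(t)$ satisfy the following conditions.
\begin{enumerate}[\rm(i)]
\item $Z$ is a sum of terms.
\item $\spe(Z)=\spe(Y)$.
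\item $Z\in\cT(\mu_kt)$ for all $k\in[1,n]$.
\end{enumerate}
Then $Z=CY$, where $C$ is a term in the frozen variables. If moreover the least exponent of each frozen variable in $Z$ is $0$, then $Z=q^{c/2}Y$ for some $c\in\Z$.
\end{Proposition}

\begin{proof}
Choose a seed $t'$ with $Y=X_l(t')$. By (iii) and Theorem \ref{BZ}(1), $Z$ lies in the torus of every seed. Compose the bijections of Lemma \ref{degree} along a path from $t$ to $t'$. The composite $\xi\mapsto\xi'$ does not change the frozen coordinates, so it permutes $\Z^n\times\{0\}$. By (i), no terms of $Z$ cancel under $\spe$. So for $\xi\in\Z^n\times\{0\}$,
$$\deg^{t'}_{\xi'}Z=\deg^t_\xi Z=\deg_\xi\spe(Z)=\deg_\xi\spe(Y)\leq\deg^t_\xi Y=\xi'_l.$$
Thus every exponent $a$ of $Z$ in $\cT(t')$ satisfies $\xi'\cdot(a-e_l)\leq0$ for all $\xi'\in\Z^n\times\{0\}$. This forces the first $n$ coordinates of $a-e_l$ to vanish. Hence $Z=CY$, where $C$ is a Laurent polynomial in $q^{1/2}$ and the frozen variables.

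Next order $\Z^n$ lexicographically. We claim that, in every seed, the images under $\spe$ of the $n$ non-frozen variables have leading coefficient $1$, and that their leading exponents form a basis of $\Z^n$. This is clear in $t$. If it holds in some seed, then the two monomials of an exchange relation have different leading exponents, since the corresponding column is non-zero. So the new variable has leading coefficient $1$. Its leading exponent is minus that of the old variable plus an integer combination of the others. The claim follows by induction.

Grade $\cT(t)$ by the first $n$ coordinates of the exponent, and let $u$ be the leading exponent of $\spe(Y)$. By (i), (ii) and the claim, the component $Z_u=CY_u$ is a single term. Comparing highest and lowest exponents shows that a factor of a term is a term up to sign. Since $\spe(C)=1$, we conclude that $C$ is a term.

Finally let $i>n$ and $\xi=-e_i$. The $i$-th entry of $(b_k)_+$ or of $(b_k)_-$ vanishes, so every bijection in Lemma \ref{degree} fixes $\xi$. Hence $\deg^t_\xi Y=0$. If also $\deg^t_\xi Z=0$, then $X_i$ does not occur in $C$.
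\end{proof}

\section{Proofs of Theorems \ref{mainthm} and \ref{partition}}\label{main}

\subsection{The valuation map}

\begin{Lemma}\label{exists}
There is a unique map $v:\cP(G_{T,\gamma})\to\Z$ that satisfies $v(P_-)=0$ and \eqref{val}.
\end{Lemma}

\begin{proof}
Define $v$ by induction on the size of the ideal, by removing a maximal element and using \eqref{val}. We must check that two maximal elements $j<j'$ give the same value. If $P$ is obtained by removing both, this means that
$$\omega_j(P)+\omega_{j'}(\mu_jP)=\omega_{j'}(P)+\omega_j(\mu_{j'}P).$$
As $j$ and $j'$ are incomparable, $j'\geq j+2$. Put $k=i_j$ and $l=i_{j'}$. By \eqref{twistword},
$$\omega_j(\mu_{j'}P)-\omega_j(P)=d_kb_{kl},\qquad \omega_{j'}(\mu_jP)-\omega_{j'}(P)=-d_lb_{lk}.$$
These two numbers are equal by \eqref{compat}.
\end{proof}

With this $v$, put $Z(S)=\sum_{P\in S}q^{v(P)/2}X^T(P)$ for $S\subseteq\cP(G_{T,\gamma})$.

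\subsection{Laurentness in the adjacent seeds}

Fix $k\in[1,n]$. Let $t$ be the seed of $T$, and let $t'=\mu_kt$.

\begin{Lemma}\label{power}
If $a\in\Z^m$ and $a_k=-r<0$, then the following sum is a term of $\cT(t')$:
$$\sum_{A\subseteq[1,r]}q^{\frac{d_k}{2}\sum_{s\in A}(2s-r-1)}X^{a+|A|b_k}.$$
\end{Lemma}

\begin{proof}
Put $f=-e_k+(b_k)_-$, so that $X'_k=X^f+X^{f+b_k}$. By \eqref{compat},
$$\Lambda(f+\epsilon b_k,f+\epsilon'b_k)=d_k(\epsilon'-\epsilon).$$
Expand $(X'_k)^r$, and let $A$ record the factors in which $X^{f+b_k}$ is chosen. An element $s\in A$ contributes $d_k\big((s-1)-(r-s)\big)/2$ to the exponent of $q$. So $(X_k')^r$ is the displayed sum for $a=rf$.

In general, $h=a-rf$ has $h_k=0$, and therefore $\Lambda(h,b_k)=0$. Hence the displayed sum equals $q^{-\Lambda(h,rf)/2}X^h(X'_k)^r$, which is a term of $\cT(t')$.
\end{proof}

\begin{Lemma}\label{blocks}
The set $\cP(G_{T,\gamma})$ has a partition into blocks $S$ such that each $Z(S)$ is a sum of terms of $\cT(t')$, and is a single term if $|S|>1$.
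\end{Lemma}

\begin{proof}
Call two matchings equivalent if they are related by twists on tiles labeled $k$, and fix an equivalence class. By Lemma \ref{local}(1), the tiles labeled $k$ are pairwise non-consecutive and have no edge labeled $k$. So all matchings in the class can twist on the same set $\{G_j\mid j\in J\}$ of tiles labeled $k$, and these twists are independent. Moreover, the $k$-th coordinates of the letters of $W(P)$ are the same for all $P$ in the class. Read them as the steps of a walk on $\Z$ from $0$ to $a(P)_k$.

If $a(P)_k\geq0$, then $X^T(P)$ is a sum of terms of $\cT(t')$ by the exchange relation. In this case we split the class into singletons.

Suppose that $a(P)_k=-r<0$. The down steps of the walk are the letters $-e_{i_j}$ with $i_j=k$. If $j\notin J$, such a step is next to an up step by Lemma \ref{match}(3), and different $j$ give disjoint pairs of steps. Delete these pairs. The other steps keep their heights, and they still form a walk from $0$ to $-r$. So for each $s\in[1,r]$ we can choose $j_s\in J$ whose step goes from $1-s$ to $-s$. For this step $L=1-s$ and $R=s-r$, whence
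$$\omega_{j_s}=d_k(2s-r-1)$$
on the whole class. Split the class into the orbits of the twists $\mu_{j_1},\dots,\mu_{j_r}$. Let $S$ be an orbit, and let $P\in S$ have the smallest ideal. By \eqref{exponent} and \eqref{val}, $Z(S)$ is $q^{v(P)/2}$ times the sum in Lemma \ref{power} with $a=a(P)$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{mainthm}]
The case $\gamma\in T$ is trivial. If $n=1$ and $\gamma\notin T$, there is a single tile, $v=0$, and the formula is the definition of $X'_1$. Let $n\geq2$, so that no exchange matrix has a zero column by Lemma \ref{local}(3).

We apply Proposition \ref{criterion} to $Y=X_\gamma$ and $Z=Z(\cP(G_{T,\gamma}))$. Condition (i) is clear, (ii) is Proposition \ref{comm}, and (iii) follows from Lemma \ref{blocks}. Each frozen variable has least exponent $0$ by Definition \ref{monomial}. Hence $Z=q^{c/2}X_\gamma$ for some $c\in\Z$.

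Since $\wt B$ has rank $n$, \eqref{exponent} shows that $P_-$ is the only matching with exponent $a(P_-)$, and likewise for $P_+$. So $q^{(v(P_\pm)-c)/2}$ are coefficients of $X_\gamma$. By Theorem \ref{BZ}(2), $v(P_+)=c=v(P_-)=0$. Together with Lemma \ref{exists}, this proves (1) and (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{partition}]
Write each $Z(S)$ in Lemma \ref{blocks} as a sum of terms of $\cT(t')$. By Theorem \ref{mainthm} for $T$ and for $T'$, all these terms add up to $\sum_{P'}q^{v'(P')/2}X^{T'}(P')$. Since the terms form a $\Z$-basis, the two lists of terms agree up to order. Pair them off, and let $\pi(S)$ consist of the matchings paired with the terms of $Z(S)$.
\end{proof}

\begin{Remark}
The commutative statements over an arbitrary semifield \cite[Theorems 4.6 and 4.7]{H2} follow as well. Principal coefficients at $T$ are compatible with
$$\Lambda=\begin{pmatrix}0&-D\\ D&-DB^T\end{pmatrix},\qquad D=\operatorname{diag}(w(\tau_k)).$$
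Setting $q^{1/2}=1$ gives both statements for principal coefficients. The separation formula \cite[Theorem 3.7]{FZ4} extends the expansion to any semifield. After division by $x_\gamma$, each identity in Theorem \ref{partition} becomes a rational identity between the variables $\hat y$ of $T$ and of $T'$. These variables mutate by the same rule for all coefficients \cite[Proposition 3.9]{FZ4}, and those of $T$ are algebraically independent in the principal case. So the identity holds over any semifield.
\end{Remark}

\end{document}
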